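\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}

\newcommand{\kk}{\mathrm{kk}^{\mathrm{ban}}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\KKban}{\mathrm{KK}^{\mathrm{ban}}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Lin}{\mathrm{L}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\fD}{\mathfrak D}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\limone}{\varprojlim{}^{1}}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
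\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{$kk$-Theory for Banach Algebras\\ is Determined by $\K$-Theory with Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We compute Paravicini's bivariant $\K$-theory $\kk(A,B)$ for every separable Banach algebra $A$ with the bounded approximation property and every Banach algebra $B$. It is given by a Milnor sequence of ordinary $\K$-groups of tensor products of $B$ with algebras of operators. Hence a morphism between two algebras of the first kind is invertible if and only if it is an isomorphism in $\K$-theory with coefficients. We deduce countable additivity, a universal coefficient theorem, and bivariant forms of Karoubi's density theorem and of the Arens--Royden theorem. For every hyperbolic group, the Baum--Connes assembly morphism is a $\kk$-equivalence, although it need not be a $\KK$-equivalence.

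\medskip
\noindent {\it Mathematics subject classification:} Primary 19K35; Secondary 46L80, 46M18, 46H99
\end{abstract}

\noindent Lafforgue's theory $\KKban$ \cite{Laf02} acts on the $\K$-theory of Banach algebras but comes without a product. To compose its elements, Paravicini \cite{Par14} introduced the universal homotopy invariant, Morita invariant and half-exact theory $\kk$. It is defined as a Verdier quotient, so its morphisms are fractions over whose denominators one has little control. The groups $\kk(\C,B)\cong \K_0(B)$ are computed in \cite{Par14}. This leaves open what $\kk(A,B)$ is in general, which homomorphisms have become invertible, and whether one recovers Kasparov's groups on C$^*$-algebras. In particular, Question~6.2 of \cite{Par14} asks whether one can also invert the dense spectral homomorphisms, which are the link between Banach algebras and C$^*$-algebras in Lafforgue's work on the Baum--Connes conjecture.

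In this article we treat these questions for the class $\cS$ of separable Banach algebras whose underlying Banach space has the bounded approximation property. This class contains all separable nuclear C$^*$-algebras, the $\ell^1$-algebras of all countable groups and the reduced C$^*$-algebras of hyperbolic groups. If $D$ is a closed algebra of operators on a Banach space $X$, let $D\boxtimes B$ be the completed tensor product that acts on $X\hat\otimes_\pi B^+$. Our main result, Theorem~\ref{T:main}, attaches to every $A\in\cS$ a sequence of such algebras $D_n$ and a natural exact sequence
\[
0\to\limone\,\K_0(D_n\boxtimes B)\to\kk(A,B)\to\varprojlim \K_1(D_n\boxtimes B)\to0,
\]
valid for all Banach algebras $B$. It has the following consequences.
\begin{enumerate}
\item A $\kk$-morphism between algebras in $\cS$ is invertible if and only if it is bijective on $\K_*(D\boxtimes\cdot)$ for every $D$ (Theorem~\ref{T:detect}).
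\item On $\cS$, countable direct sums are coproducts and inductive limits give Milnor sequences. If $A$ is a C$^*$-algebra in the bootstrap class, then $\kk(A,\cdot)$ satisfies the universal coefficient theorem and extends $\KK(A,\cdot)$ (Paragraph~\ref{S:uct}).
\item A dense homomorphism in $\cS$ that is spectral after every projective tensor product is already invertible in $\kk$ (Corollary~\ref{C:spectral}). So is the Gelfand transform of every commutative algebra in $\cS$ (Theorem~\ref{T:gelfand}).
\item For a hyperbolic group $\Gamma$, the assembly morphism into $C^*_r\Gamma$ is invertible in $\kk$, whether or not $\Gamma$ has property (T) (Theorem~\ref{T:hyp}). The functor $\KK\to\kk$ is therefore not faithful.
\end{enumerate}
We do not know whether the approximation property can be dropped, or whether projective tensor products alone suffice as coefficients.

The proof rests on two observations. First, $A$ is an inductive limit of completions $P$ of free algebras defined by finitely many norm inequalities. A suitable homomorphism $f\colon P\to B$ can be recovered in $\kk$ from the single invertible element $1-\sum_i\partial_i\otimes f(x_i)$, where $\partial_i$ removes a final letter $x_i$ from a word. Secondly, Morita invariance allows us to put arbitrary weights on a direct sum. The morphisms defined by countably many invertible elements can thus be added without any uniform estimate.

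There are several precedents for a description of this shape. For C$^*$-algebras there are the Milnor sequences of Willett and Yu \cite{WY26} and Carri\'on \cite{Car26}, and the theorem of Bunke and Duenzinger that $E$-theory is compactly assembled \cite{BD24}. The closest model is Efimov's description of morphisms of localizing motives by inverse limits of $\K$-theory \cite{Efi25}. The idea that such a description forces a finitary localisation to respect countable colimits is taken from \cite{RSW25}. For bornological algebras, Datta and Mukherjee \cite{DM26} obtain colimits and a universal coefficient theorem by enlarging and further localising the category of \cite{CMR07}; here the category is left unchanged. Density and limit theorems under an approximation hypothesis are known in local cyclic homology by work of Puschnigg \cite{Pus03} and Meyer \cite{Mey07}, and our use of the joint spectral radius follows Meyer. The analogue of the last item for local cyclic cohomology is due to Puschnigg, see \cite{Pus11}.

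\section*{Notation}

Banach algebras are complex and homomorphisms are continuous. We write $B^+=B\oplus_1\C$ for the unitalisation, $\odot$ for the algebraic and $\otimes$ for the completed projective tensor product, and $\Sigma B=B]0,1[$. The group of invertible matrices in $1+\Mat_k(B)$ is $\GL_k(B)$. For a Banach space $X$, let $\cK(X)\subseteq\Lin(X)$ be the closure of the finite rank operators. A separable Banach algebra belongs to $\cS$ if its identity map is the pointwise limit of a bounded sequence of finite rank operators.

A \emph{linking algebra} is a Banach algebra with a matrix decomposition
\[
L=\begin{pmatrix}A&F^>\\F^<&B\end{pmatrix}
\]
into closed subspaces such that $A^k\subseteq F^>F^<$ and $B^k\subseteq F^<F^>$ for some $k$; products of subspaces denote closed linear spans. A functor is \emph{Morita invariant} if it inverts the inclusions of the diagonal corners of all linking algebras. An extension is \emph{semi-split} if it has a bounded linear section. We call a functor from Banach algebras to abelian groups \emph{admissible} if it is homotopy invariant, Morita invariant and half-exact for semi-split extensions.

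We use the following facts from \cite{Par14}.
\begin{enumerate}
\item[(P1)] The category $\kk$ is triangulated and Bott periodic, and the functor into it is homotopy invariant and Morita invariant. A semi-split extension $I\into M\onto Q$ has a natural class in $\kk(\Sigma Q,I)$ that completes it to an exact triangle. This class is invertible if $M\cong0$ (Paragraph~6.1). We put $\kk_j(A,B):=\kk(A,\Sigma^jB)$.
\item[(P2)] Admissible functors extend uniquely to $\kk$, and natural transformations between them are natural for all morphisms of $\kk$ (Theorem~6.14). The functors $\K_0$ and $\K_1$ are admissible, and $\kk(\C,B)\cong\K_0(B)$ (Theorems~1.27 and~6.16).
\item[(P3)] A quasi-homomorphism $(\alpha,\beta)\colon A\rightrightarrows L\vartriangleright I$, that is, a pair of homomorphisms into $L$ that agree modulo a closed ideal $I$, has a class in $\kk(A,I)$. The class is natural, homotopy invariant and additive for orthogonal sums, and it vanishes if $\alpha=\beta$. The class of $(\alpha,0)$ is $[\alpha]$ (Paragraph~2.2).
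\item[(P4)] There is a natural transformation $\KKban\to\kk$ that preserves classes of homomorphisms. On separable C$^*$-algebras it gives a functor $\KK\to\kk$ (Paragraph~6.4).
\end{enumerate}

\section{Coefficients and direct sums}

\subsection{$\K$-theory with coefficients}

\begin{definition}
A \emph{coefficient algebra} is a Banach space $X$ together with a closed subalgebra $D\subseteq\Lin(X)$. For a Banach space $V$, let $D\boxtimes V$ be the closure of $D\odot V$ in $\Lin(X,X\otimes V)$, where $(d\otimes v)(\xi)=d\xi\otimes v$.
\end{definition}

We have $\norm{d\otimes v}=\norm d\norm v$, and every bounded linear map $s\colon V\to W$ induces a map with
\begin{equation}\label{E:functor}
\norm{\id\boxtimes s}\le\norm s .
\end{equation}
If $B$ is a Banach algebra, then $\Lin(X,X\otimes B)$ embeds isometrically into the algebra of right $B^+$-linear operators on $X\otimes B^+$. This makes $D\boxtimes B$ a Banach algebra with $(d\otimes b)(d'\otimes b')=dd'\otimes bb'$. Letting $\Mat_k(D)$ act on the $\ell^1$-sum $X^k$, we have $\Mat_k(D)\boxtimes B\cong\Mat_k(D\boxtimes B)$.

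For example, any Banach algebra $D$ acts on $X=D^+$, and then $D\boxtimes B=D\otimes B$. If $X=\ell^1$, then $D\boxtimes B$ consists of matrices over $B$ with the norm $\sup_j\sum_i\norm{b_{ij}}$.

\begin{lemma}\label{L:admissible}
For every coefficient algebra $D$, the functors $B\mapsto\K_j(D\boxtimes B)$ are admissible. Moreover, $\K_j(D\boxtimes\Sigma B)\cong\K_{j+1}(D\boxtimes B)$, naturally.
\end{lemma}
\begin{proof}
By \eqref{E:functor}, the functor $D\boxtimes\cdot$ preserves finite direct sums of Banach spaces, and hence semi-split extensions. If $(\varphi_t)$ is a homotopy, then the maps $\id\boxtimes\varphi_t$ are uniformly bounded and depend continuously on $t$ on elementary tensors, so they form a homotopy. Let $L$ be a linking algebra as above, with $k\ge2$. Then $D\boxtimes L$ inherits the matrix decomposition. Looking at elementary tensors we see that $(D\boxtimes A)^k\subseteq(D\boxtimes F^>)(D\boxtimes F^<)$, and likewise for $B$. So $D\boxtimes L$ is a linking algebra, and the first claim follows from (P2). The second follows from the cone extension of $B$.
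\end{proof}

\subsection{Weighted direct sums}

\begin{lemma}\label{L:ideal}
Let $I$ be a dense ideal in a Banach algebra $A$. Suppose that $I$ is complete in a norm $\norm\cdot_I\ge\norm\cdot$ for which $\norm{ax}_I,\norm{xa}_I\le\norm a\norm x_I$. Then $I\to A$ is invertible in $\kk$.
\end{lemma}
\begin{proof}
Both $L=\left(\begin{smallmatrix}I&I\\I&A\end{smallmatrix}\right)$ and $\Mat_2(A)$ are linking algebras. Comparing lower corners shows that $L\to\Mat_2(A)$ is invertible. Now compare upper corners.
\end{proof}

For a countable family $(A_i)_{i\in I}$, let $\bigoplus A_i$ denote the $\ell^1$-sum, with inclusions $\iota_i$. Given weights $w_i\ge1$, let $\bigoplus_wA_i$ be the sum with the norm $\sum w_i\norm{a_i}$. By Lemma~\ref{L:ideal}, the inclusions identify all these algebras with each other, and with the $c_0$-sum, in $\kk$.

Let $\cK$ be the algebra of compact operators on $\ell^2(I\sqcup\{0\})$, with matrix units $e_{ij}$. The homomorphism $B\to\cK\otimes B$, $b\mapsto e_{00}\otimes b$, is a corner inclusion into a linking algebra. Composing its inverse with $(b_i)\mapsto\sum e_{ii}\otimes b_i$ defines
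\[
\nabla\in\kk\Big(\bigoplus_{i\in I}B,\ B\Big).
\]
This morphism is natural for homomorphisms in $B$, and $\nabla\circ\iota_i=1$ by a rotation.

\begin{lemma}\label{L:nabla}
For every homomorphism $f\colon\bigoplus A_i\to B$ we have $[f]=\nabla\circ[\bigoplus f\iota_i]$.
\end{lemma}
\begin{proof}
Let $p_i(t)$ be a path of orthogonal rank one projections from $e_{00}$ to $e_{ii}$. The homomorphisms $f\iota_i$ are mutually orthogonal, so $(a_i)\mapsto\sum p_i(t)\otimes f\iota_i(a_i)$ is a homotopy of homomorphisms.
\end{proof}

\section{Dual algebras}

\subsection{Invertible elements give morphisms in $\kk$}

\begin{definition}[Dual algebra, {\it cf.}~\cite{Pas81}]
Let $P$ be a non-zero Banach algebra and let $\pi$ be its action on $X=P^+$ by left multiplication. The \emph{dual algebra} of $P$ is the coefficient algebra
\[
\fD(P):=\{T\in\Lin(X):\ [T,\pi(a)]\in\cK(X)\text{ for all }a\in P\}.
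\]
We write $\epsilon\colon X\to\C$ for the augmentation and $e\in\cK(X)$ for the idempotent $\xi\mapsto\epsilon(\xi)1$.
\end{definition}

An element $u\in\GL_k(\fD(P)\boxtimes B)$ commutes with the diagonal action $\pi$ of $P$ modulo $\cK(X^k)\boxtimes B$. It thus defines a quasi-homomorphism
\[
q(u):=(u^{-1}\pi u,\ \pi)\colon\ P\rightrightarrows\Lin(X^k)\boxtimes B^+\ \vartriangleright\ \cK(X^k)\boxtimes B .
\]

Now let $(P_i)$ be a finite or countable family of non-zero Banach algebras, and let $u_i\in\GL_{k_i}(\fD(P_i)\boxtimes B)$. Write $q(u_i)\colon P_i\rightrightarrows L_i\vartriangleright J_i$. We assume no bound on the $u_i$ or their inverses. For sufficiently large weights we nevertheless get a quasi-homomorphism
\begin{equation}\label{E:sum}
\textstyle\bigoplus q(u_i)\colon\ \bigoplus_wP_i\rightrightarrows\bigoplus L_i\vartriangleright\bigoplus J_i .
\end{equation}
Let $e_i$ be the idempotent $e$ on the first coordinate of $X_i^{k_i}$, where $X_i=P_i^+$. It has norm one. Every rank one operator factors through $e_i$, and also through $1-e_i\ne0$. So the $e_i$ decompose $\bigoplus J_i$ as a linking algebra, and the corner inclusion
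\[
\textstyle c\colon\bigoplus B\to\bigoplus J_i,\qquad(b_i)\mapsto(e_i\otimes b_i),
\]
is invertible in $\kk$. Define
\[
\textstyle\Ev((u_i)):=\nabla\circ[c]^{-1}\circ\big[\bigoplus q(u_i)\big]\ \in\ \kk\big(\bigoplus P_i,B\big).
\]
For a family with one member we write $\ev$ instead of $\Ev$.

\begin{proposition}\label{P:Ev}
This construction defines a group homomorphism
\[
\Ev\colon\ \prod_i\K_1(\fD(P_i)\boxtimes B)\to\kk\Big(\bigoplus_iP_i,B\Big)
\]
which is natural for all $\kk$-morphisms in $B$. It satisfies $\Ev((y_i))\circ\iota_j=\ev(y_j)$.
\end{proposition}
\begin{proof}
Two choices of weights can be compared with their maximum, so the weights do not matter. Replacing each $u_i$ with $u_i\oplus1$ adds an orthogonal summand of the form $(\beta,\beta)$ to \eqref{E:sum}. Suppose that each $u_i$ is moved along a path in $\GL_{k_i}$. This gives quasi-homomorphisms $P_i\rightrightarrows L_i[0,1]\vartriangleright J_i[0,1]$. After increasing the weights we can add them and compose with the contraction $\bigoplus(L_i[0,1])\to(\bigoplus L_i)[0,1]$. The result is a homotopy of \eqref{E:sum}. Hence $\Ev$ is well defined on the product of the $\K_1$-groups.

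The quasi-homomorphism for $(u_i\oplus u_i')$ is an orthogonal sum of two blocks. Their classes are those given by $(u_i\oplus1)$ and $(1\oplus u_i')$. So $\Ev$ is additive. The formula for $\Ev((y_i))\circ\iota_j$ follows by restricting \eqref{E:sum} to $P_j$.

A homomorphism $B\to B'$ induces maps on the $L_i$ and $J_i$ that are uniformly bounded by \eqref{E:functor}. So $\Ev$ is natural for homomorphisms. Its source is admissible by Lemma~\ref{L:admissible}, because products of exact sequences are exact, and its target is admissible by (P1). Now apply (P2).
\end{proof}

\subsection{Homomorphisms give invertible elements}

Let $R$ be the free non-unital algebra on letters $x_1,\dots,x_r$, where $r\ge1$. The words, including the empty word $1$, form a basis of $R^+$.

\begin{definition}[Soft algebra, {\it cf.}~\cite{Bla85}]
Let $Y\subseteq R$ be a finite set containing the letters. The \emph{soft algebra} $P_Y$ is the Hausdorff completion of $R$ for the largest submultiplicative seminorm that is at most $1$ on $Y$.
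\end{definition}

This seminorm is the gauge of the absolutely convex hull of the products $y_1\cdots y_k$ with $y_j\in Y$. Put $P=P_Y$ and $X=P^+$. A linear map from $R^+$ to a Banach space that is bounded by $M$ on $1$ and on these products therefore induces a map on $X$ of norm at most $M$. Sending all letters to a small non-zero scalar gives a character, so $P\neq0$.

Define $\delta\colon R^+\to R^+\odot R$ on words by
\[
\delta(w):=\sum_{w=w'w'',\ w''\ne1}w'\otimes w''.
\]
Then
\begin{equation}\label{E:leibniz}
\delta(ab)=\delta(a)(1\otimes b)+(a\otimes1)\delta(b).
\end{equation}
For a linear map $g$ from $R$ to a Banach space $V$ and for $0<\theta<1$ put
\[
T_g:=(\id\otimes g)\circ\delta,\qquad|g|_\theta:=\sup\{\theta^{-k}\norm{g(y_1\cdots y_k)}:\ k\ge1,\ y_j\in Y\}.
\]

\begin{lemma}\label{L:T}
If $|g|_\theta<\infty$, then $T_g$ defines an element of $\Lin(X,X\otimes V)$ with $\norm{T_g}\le C(1-\theta)^{-1}|g|_\theta$, where $C$ depends only on $Y$. If moreover $V=\C$, then $T_g\in\fD(P)$.
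\end{lemma}
\begin{proof}
Let $C$ bound the sum of the absolute values of the coefficients of $\delta(y)$, for $y\in Y$. By \eqref{E:leibniz},
\[
\delta(y_1\cdots y_k)=\sum_{j=1}^k(y_1\cdots y_{j-1}\otimes1)\,\delta(y_j)\,(1\otimes y_{j+1}\cdots y_k).
\]
Expand $\delta(y_j)$ in words. Since the letters lie in $Y$, each left tensor factor has norm at most $1$ in $X$, and each right factor is a product of more than $k-j$ elements of $Y$. So $\id\otimes g$ maps the $j$-th summand to an element of norm at most $C\theta^{k-j}|g|_\theta$. This proves the estimate.

For $V=\C$, $a\in R$ and $\xi\in R^+$, equation \eqref{E:leibniz} gives
\[
T_g(a\xi)-aT_g(\xi)=(\id\otimes g)\big(\delta(a)(1\otimes\xi)\big).
\]
This lies in the span of the finitely many left factors of $\delta(a)$. So $[T_g,\pi(a)]$ has finite rank for $a\in R$, and it lies in $\cK(X)$ for all $a\in P$.
\end{proof}

The functional that picks the coefficient of $x_i$ vanishes on all products of two or more elements of $Y$. The lemma applies to it and gives the operator $\partial_i\in\fD(P)$ with $\partial_i(wx_i)=w$ which kills all words that do not end in $x_i$.

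\begin{definition}
For a homomorphism $f\colon P\to B$ put
\[
u_f:=1-\sum_{i=1}^r\partial_i\otimes f(x_i).
\]
We call $f$ \emph{regular} if $u_f\in\GL_1(\fD(P)\boxtimes B)$.
\end{definition}

If $f$ is regular and $h\colon B\to B'$ is a homomorphism, then $hf$ is regular and $[u_{hf}]=h_*[u_f]$. For any $f$, with the convention $f(1)=1$, we have
\[
u_f(wx_i\otimes b)=wx_i\otimes b-w\otimes f(x_i)b,\qquad(1+T_f)(w\otimes b)=\sum_{w=w'w''}w'\otimes f(w'')b,
\]
and $u_f(1\otimes b)=1\otimes b$. Both composites telescope, so
\begin{equation}\label{E:inverse}
u_f(1+T_f)=1=(1+T_f)u_f\qquad\text{on }R^+\odot B^+ .
\end{equation}

\begin{lemma}\label{L:regular}
If $B\in\cS$ and $\norm{f(y)}<1$ for all $y\in Y$, then $f$ is regular.
\end{lemma}
\begin{proof}
Choose $\theta$ with $\max_Y\norm{f(y)}<\theta<1$. For each $k$ there are finitely many elements $\theta^{-k}f(y_1\cdots y_k)$, and they tend to $0$ as $k\to\infty$. So they form a relatively compact set. Hence there are finite rank operators $t_j$ on $B$ with $|f-t_jf|_\theta\to0$. By Lemma~\ref{L:T}, the operators $T_{t_jf}$ lie in $\fD(P)\odot B$ and converge to $T_f$. So $T_f\in\fD(P)\boxtimes B$, and \eqref{E:inverse} applies.
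\end{proof}

\begin{proposition}\label{P:recover}
Let $(P_i)$ be a finite or countable family of soft algebras. Let $f\colon\bigoplus P_i\to B$ be a homomorphism such that every $f\iota_i$ is regular. Then
\[
\Ev\big(([u_{f\iota_i}])_i\big)=[f].
\]
\end{proposition}
\begin{proof}
First consider one regular homomorphism $f\colon P\to B$, and write $u=u_f$. Let $a\in R$. If $w$ is a non-empty word, then $\partial_i(aw)=a\partial_i(w)$. So $[\partial_i,\pi(a)]=\partial_i(a)\,\epsilon$. As maps $X\to X\otimes B^+$ we get, using \eqref{E:inverse},
\[
\pi(a)u-u\pi(a)=\big((1-u)(a\otimes1)\big)\,\epsilon=u\big(T_f(a)\big)\,\epsilon .
\]
Thus $\alpha(a):=u^{-1}\pi(a)u$ equals $\pi(a)+T_f(a)\,\epsilon$. The component of $T_f(a)$ in $\C1\otimes B$ is $1\otimes f(a)$. With respect to $X=P\oplus\C1$ we therefore have
\[
\alpha(a)=\begin{pmatrix}\beta(a)&*\\0&f(a)\end{pmatrix},\qquad
\pi(a)=\begin{pmatrix}\beta(a)&*\\0&0\end{pmatrix},\qquad\beta(a):=\pi(a)(1-e).
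\]
By continuity this holds for all $a\in P$. Multiplying the upper right entry by $t\in[0,1]$ is an endomorphism of the algebra of upper triangular elements, and it preserves congruence modulo $\cK(X)\boxtimes B$. So $q(u)$ is homotopic to $(\beta+e\otimes f,\ \beta)$, which is the orthogonal sum of $(\beta,\beta)$ and $(e\otimes f,0)$.

For a family, add these homotopies with sufficiently large weights. The class of \eqref{E:sum} is then seen to be $[c]\circ[\bigoplus f\iota_i]$, and Lemma~\ref{L:nabla} finishes the proof.
\end{proof}

\section{Inductive limits}

An \emph{inductive sequence} consists of separable Banach algebras $P_n$, $n\ge1$, and contractive homomorphisms $\varphi_n\colon P_n\to P_{n+1}$. We write $\varphi_{m,n}\colon P_n\to P_m$ for the composites. Its limit is a Banach algebra $A$ with compatible homomorphisms $f_n\colon P_n\to A$ such that $\bigcup f_n(P_n)$ is dense and $\norm{f_n(p)}=\lim_m\norm{\varphi_{m,n}(p)}$.

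\subsection{Regular presentations}

\begin{lemma}\label{L:lifts}
If the limit $A$ lies in $\cS$, then there are uniformly bounded linear maps $s_m\colon A\to P_m$ with
\[
\lim_m\norm{s_mf_n(p)-\varphi_{m,n}(p)}=0\qquad\text{for all $n$ and all }p\in P_n .
\]
\end{lemma}
\begin{proof}
Let $t_j$ be finite rank operators on $A$ of norm less than $\lambda$ that tend pointwise to the identity. After a small perturbation, $t_j=f_{n_j}t_j'$ with $t_j'\colon A\to P_{n_j}$ of finite rank. Put $s_{m,j}:=\varphi_{m,n_j}t_j'$. The image of the unit ball under $t_j'$ is relatively compact, so $\lim_m\norm{s_{m,j}}=\norm{t_j}$. Also
\[
\lim_m\norm{s_{m,j}f_n(p)-\varphi_{m,n}(p)}=\norm{t_jf_n(p)-f_n(p)}.
\]
Enumerate the union of countable dense subsets of the $P_n$. Choose $m_1<m_2<\cdots$ such that, for $m\ge m_j$, we have $\norm{s_{m,j}}\le\lambda$ and the last limit is attained up to $1/j$ for the first $j$ elements $p$. Put $s_m:=s_{m,j}$ for $m_j\le m<m_{j+1}$, and $s_m:=0$ for $m<m_1$.
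\end{proof}

\begin{proposition}\label{P:presentation}
Every $A\in\cS$ is the limit of an inductive sequence of soft algebras with regular connecting maps.
\end{proposition}
We call such a sequence a \emph{regular presentation} of $A$.
\begin{proof}
Let $f$ be a homomorphism from the free algebra on $x_1,x_2,\dots$ to $A$ that sends the letters to a dense sequence in the open unit ball. Consider the countable set of polynomials $y$ with coefficients in $\mathbb Q+i\mathbb Q$ and $\norm{f(y)}<1$. Exhaust it by finite sets $Y_1\subseteq Y_2\subseteq\cdots$ such that $Y_n$ contains $x_1$ and every letter occurring in its elements. Put $P_n:=P_{Y_n}$. We obtain contractive homomorphisms $\varphi_n$ and $f_n$. If $p$ is a rational polynomial and $\norm{f(p)}<c\in\mathbb Q$, then $p/c$ lies in $Y_m$ for large $m$. So $A$ is the limit of the $P_n$.

It remains to show that $\varphi_{m,n}$ is regular for fixed $n$ and all large $m$, for then we can pass to a subsequence. Put $D=\fD(P_n)$. By Lemma~\ref{L:regular}, $u_{f_n}=1+z$ has an inverse $1+z'$ with $z'\in D\boxtimes A$. The maps $S_m:=\id\boxtimes s_m\colon D\boxtimes A\to D\boxtimes P_m$ are uniformly bounded. They satisfy $\norm{S_m(ab)-S_m(a)S_m(b)}\to0$: Lemma~\ref{L:lifts} gives this for $a,b\in D\odot f_l(P_l)$, and such elements are dense. The same lemma gives $\norm{1+S_m(z)-u_{\varphi_{m,n}}}\to0$. Hence the products of $u_{\varphi_{m,n}}$ with $1+S_m(z')$, in either order, have distance less than $1$ from $1$ for large $m$. So $u_{\varphi_{m,n}}$ is invertible.
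\end{proof}

\subsection{The mapping telescope}

The argument in this paragraph is the usual one for admissible inductive systems, {\it cf.}~Section~2 of \cite{MN06}. For an endomorphism $\sigma$ of a Banach algebra $S$ put
\[
T_\sigma:=\{g\in S[0,1]:\ g(0)=\sigma(g(1))\}.
\]

\begin{lemma}\label{L:torus}
Evaluation at $1$ gives a semi-split extension $\Sigma S\into T_\sigma\onto S$ with class $\pm(1-\Sigma\sigma)$.
\end{lemma}
\begin{proof}
Linear interpolation gives a section. The extension is the pullback of $\Sigma S\into S[0,1]\onto S\oplus S$ along $(\sigma,\id)$. The restrictions of the latter extension to the two summands are the cone extensions with middle terms $S[0,1[$ and $S]0,1]$. The mapping cone of $S[0,1[\,\to S$ is a suspension of $S$, and the two maps from $\Sigma S$ that define the class of the extension are the inclusions of its halves. So this class is $\pm1$. The other cone extension is its reflection and has the opposite class.
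\end{proof}

\begin{proposition}\label{P:telescope}
Let $A\in\cS$ be the limit of an inductive sequence $(P_n,\varphi_n)$. Let $S$ be the direct sum of the $P_n$, and let $\sigma$ be its endomorphism with $\sigma\iota_n=\iota_{n+1}\varphi_n$. There is a morphism $\omega\in\kk(S,A)$ with $\omega\iota_n=[f_n]$ and an exact sequence, natural for $\kk$-morphisms in $B$,
\[
\kk_1(S,B)\xrightarrow{1-\sigma^*}\kk_1(S,B)\to\kk(A,B)\xrightarrow{\omega^*}\kk(S,B)\xrightarrow{1-\sigma^*}\kk(S,B).
\]
\end{proposition}
\begin{proof}
We may take $S$ to be the $c_0$-sum. Consider the Banach algebra of bounded sequences $g=(g_m)$ with $g_m\in P_m[0,1]$, $g_1(0)=0$ and $g_{m+1}(0)=\varphi_m(g_m(1))$. We regard $g$ as one path, parametrised by $[0,\infty[$. The ideal defined by $\norm{g_m}\to0$ is $T_\sigma$. Call $g$ \emph{stationary} if $g_m$ is a constant function for all large $m$, and let $\widetilde T$ be the closure of the stationary elements.

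Stopping paths at a time $t<\infty$ defines a contractive endomorphism with stationary values. It depends pointwise continuously on $t$ and is zero for $t=0$. As $t\to\infty$ it converges pointwise to the identity on $T_\sigma$ and on $\widetilde T$. So $T_\sigma\subseteq\widetilde T$, and $\widetilde T$ is contractible.

Put $g(\infty):=\lim_mf_m(g_m(1))\in A$. For stationary $g$, and hence for all $g\in\widetilde T$, the limit exists and $\norm{g(\infty)}=\limsup_m\norm{g_m}$. So the kernel of $g\mapsto g(\infty)$ is $T_\sigma$. For $a\in A$, let $g^a$ be the piecewise linear path with $g^a_m(1)=s_m(a)$, where $s_m$ is as in Lemma~\ref{L:lifts}. If $a=f_n(p)$, then $g^a$ differs by an element of $T_\sigma$ from a stationary path with limit $a$. By continuity, $a\mapsto g^a$ is a bounded linear section of
\[
T_\sigma\into\widetilde T\onto A .
\]
The class $\partial\in\kk(\Sigma A,T_\sigma)$ of this extension is invertible by (P1). Let $j\colon\Sigma S\to T_\sigma$ be the inclusion and define $\omega$ by $\Sigma\omega=\pm\partial^{-1}\circ[j]$. The exact triangle of Lemma~\ref{L:torus} gives the exact sequence.

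Finally, embed $P_n]0,1]$ in $\widetilde T$ as the paths that vanish before the $n$-th interval and are stopped after it. Naturality of extension classes gives $\partial\circ\Sigma f_n=\pm j\circ\Sigma\iota_n$, with a sign independent of $n$. We choose the sign of $\omega$ accordingly.
\end{proof}

\section{What is $\kk(A,B)$?}

\subsection{The Milnor sequence}

We do not yet know that $\kk(\cdot,B)$ turns direct sums into products. The next proposition shows that it does so up to the shift, and this is all that Proposition~\ref{P:telescope} requires.

\begin{proposition}\label{P:shift}
Let $(P_i)$ be a countable family of soft algebras, let $i\mapsto i'$ be an injective self-map of the index set, and let $\varphi_i\colon P_i\to P_{i'}$ be regular contractive homomorphisms. Let $\sigma$ be the endomorphism of $S=\bigoplus P_i$ with $\sigma\iota_i=\iota_{i'}\varphi_i$. Consider the restriction map
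\[
r\colon\kk(S,B)\to\prod_i\kk(P_i,B)
\]
and the endomorphism $\varphi^*\colon(x_i)\mapsto(x_{i'}\circ\varphi_i)$ of its target. Then $r$ maps the kernel and the cokernel of $1-\sigma^*$ isomorphically onto those of $1-\varphi^*$.
\end{proposition}
\begin{proof}
Put $v_i:=[u_{\varphi_i}]\in\K_1(\fD(P_i)\boxtimes P_{i'})$. By Lemma~\ref{L:admissible} and (P2), a morphism $x\in\kk(P_{i'},B)$ sends it to a class $x_*v_i\in\K_1(\fD(P_i)\boxtimes B)$. Define a group homomorphism in the direction opposite to $r$ by
\[
\tau((x_i)):=\Ev\big(((x_{i'})_*v_i)_i\big).
\]
Propositions~\ref{P:Ev} and~\ref{P:recover} give
\[
\tau((x_i))\circ\iota_j=\ev((x_{j'})_*v_j)=x_{j'}\circ\ev(v_j)=x_{j'}\circ\varphi_j .
\]
For $x\in\kk(S,B)$ they give
\[
\tau(r(x))=\Ev\big((x_*(\iota_{i'})_*v_i)_i\big)=x\circ\Ev\big(([u_{\sigma\iota_i}])_i\big)=x\circ\sigma .
\]
So $r\tau=\varphi^*$ and $\tau r=\sigma^*$. It follows that $r$ and $\tau$ intertwine $\sigma^*$ and $\varphi^*$. These endomorphisms act as the identity on the kernels and cokernels in question, so $r$ and $\tau$ induce mutually inverse maps there.
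\end{proof}

\begin{theorem}[Milnor sequence]\label{T:main}
Let $A\in\cS$, let $(P_n,\varphi_n)$ be a regular presentation of $A$, and put $D_n:=\fD(P_n)$. There are natural maps $\K_*(D_{n+1}\boxtimes B)\to\K_*(D_n\boxtimes B)$ and, for every Banach algebra $B$, an exact sequence
\[
0\to\limone\,\K_0(D_n\boxtimes B)\to\kk(A,B)\to\varprojlim\K_1(D_n\boxtimes B)\to0 .
\]
The sequence is natural for all $\kk$-morphisms in $B$.
\end{theorem}
\begin{proof}
The kernel and the cokernel of $1-\varphi^*$ are $\varprojlim$ and $\limone$. So Propositions~\ref{P:telescope} and~\ref{P:shift}, the latter applied to $B$ and to $\Sigma B$, give a natural exact sequence
\[
0\to\limone\,\kk(P_n,\Sigma B)\to\kk(A,B)\to\varprojlim\kk(P_n,B)\to0 .
\]
As we saw in the preceding proof, $\varphi_n^*$ factors as
\[
\kk(P_{n+1},B)\xrightarrow{\ x\mapsto x_*[u_{\varphi_n}]\ }\K_1(D_n\boxtimes B)\xrightarrow{\ \ev\ }\kk(P_n,B).
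\]
These maps form one tower in which the groups $\kk(P_n,B)$ and $\K_1(D_n\boxtimes B)$ alternate. Both subtowers are cofinal, so they have the same $\varprojlim$ and $\limone$. Finally, $\K_1(D_n\boxtimes\Sigma B)\cong\K_0(D_n\boxtimes B)$ by Lemma~\ref{L:admissible}.
\end{proof}

\begin{theorem}[Criterion for invertibility]\label{T:detect}
Let $A,B\in\cS$. A morphism $x\in\kk(A,B)$ is invertible if and only if $x_*\colon\K_*(D\boxtimes A)\to\K_*(D\boxtimes B)$ is bijective for every coefficient algebra $D$.
\end{theorem}
\begin{proof}
The condition is necessary by functoriality. If it holds, then Theorem~\ref{T:main} and the five lemma show that $x_*\colon\kk(C,A)\to\kk(C,B)$ is bijective for all $C\in\cS$. Apply the Yoneda lemma in the full subcategory of $\kk$ with objects $\cS$.
\end{proof}

\subsection{Sums, limits and the relation to $\KK$-theory}\label{S:uct}

\begin{theorem}\label{T:sums}
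Let $A_1,A_2,\ldots\in\cS$ and let $B$ be a Banach algebra.
\begin{enumerate}
\item Restriction is an isomorphism $\kk(\bigoplus A_j,B)\cong\prod\kk(A_j,B)$. The same holds for the $c_0$-sum.
\item If the $A_j$ form an inductive sequence with limit $A\in\cS$, then there is an exact sequence
\[
0\to\limone\,\kk_1(A_j,B)\to\kk(A,B)\to\varprojlim\kk(A_j,B)\to0 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a regular presentation $(P_{j,n})_n$ of each $A_j$. Let $S_j$, $\sigma_j$ and $\widetilde T_j$ be as in the proof of Proposition~\ref{P:telescope}. Let $S$ be the $c_0$-sum of the $S_j$ and $\sigma=(\sigma_j)$, so that $T_\sigma$ is the $c_0$-sum of the $T_{\sigma_j}$. Let $w_j\ge1$ bound the norm of a linear section of $\widetilde T_j\to A_j$. The $c_0$-sum of the $\widetilde T_j$ is contractible. In it, consider the dense ideal $M$ of all $(g_j)$ for which the norm
\[
\max\Big(\sup_j\norm{g_j},\ \sum_jw_j\norm{g_j(\infty)}\Big)
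\]
is finite. Then $M\cong0$ by Lemma~\ref{L:ideal}, and $T_\sigma\into M\onto\bigoplus_wA_j$ is semi-split. Lemma~\ref{L:torus} now gives an exact sequence for $\bigoplus A_j$ and $S$ as in Proposition~\ref{P:telescope}. By naturality of extension classes, it maps to the product of the sequences for the $A_j$ and $S_j$.

Apply Proposition~\ref{P:shift} to the family of all $P_{j,n}$, and also to each presentation separately. It follows that $\kk_*(S,B)\to\prod_j\kk_*(S_j,B)$ induces isomorphisms on the kernels and cokernels of $1-\sigma^*$. The five lemma gives the first claim. The second follows from the first and Proposition~\ref{P:telescope}.
\end{proof}

Recall that the \emph{bootstrap class} consists of the separable C$^*$-algebras that are $\KK$-equivalent to commutative ones.

\begin{corollary}[Universal coefficient theorem, {\it cf.}~\cite{RS87}]\label{C:uct}
Let $A$ be isomorphic in $\kk$ to a C$^*$-algebra in the bootstrap class. For every Banach algebra $B$ there is an exact sequence
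\[
0\to\mathrm{Ext}(\K_{*+1}(A),\K_*(B))\to\kk(A,B)\to\mathrm{Hom}(\K_*(A),\K_*(B))\to0 .
\]
If $A$ itself is in the bootstrap class and $B$ is a separable C$^*$-algebra, then $\KK(A,B)\to\kk(A,B)$ is bijective.
\end{corollary}
\begin{proof}
We may assume that $A$ is in the bootstrap class, and by (P4) we may replace it with any $\KK$-equivalent algebra. If $\K_*(A)$ is free, we can take a $c_0$-sum of copies of $\C$ and $\Sigma\C$. Then both claims follow from Theorem~\ref{T:sums} and (P2). In general, by the geometric resolutions of \cite{RS87}, we may assume that there is a $*$-homomorphism $F\to A$, surjective on $\K$-theory, such that $F$ and the mapping cone are in the bootstrap class and have free $\K$-theory. The long exact sequence of the mapping cone gives the first claim, and the five lemma gives the second.
\end{proof}

\section{Some $\kk$-equivalences}

\subsection{Dense spectral homomorphisms}

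For a finite subset $F$ of a Banach algebra, let
\[
\rho(F):=\lim_k\ \max\{\norm{a_1\cdots a_k}:\ a_j\in F\}^{1/k}
\]
be the joint spectral radius. For a single element it is the spectral radius. Homomorphisms do not increase $\rho$. If $\rho(F)<1$, then there is an equivalent submultiplicative norm that is at most $1$ on $F$ \cite{RS60}.

We need the following known form of Karoubi's density theorem.

\begin{lemma}[{\it cf.}~\cite{Laf02}, Section~1.7, and \cite{Nic08}]\label{L:karoubi}
Let $\psi\colon C\to C'$ be a homomorphism with dense image and let $C_0\subseteq C$ be a dense subalgebra. If $\psi$ preserves the spectral radius of all matrices over $C_0$, then it is an isomorphism in $\K$-theory.
\end{lemma}
\begin{proof}
Let $u\in1+\Mat_k(C_0)$ have invertible image. There is $v\in1+\Mat_k(C_0)$ such that $uv-1$ and $vu-1$ have images of norm less than $1$. They then have spectral radius less than $1$, so $u$ is invertible. The groups $\K_1$ and $\K_0$ are the colimits of $\pi_0(\GL_k)$ and $\pi_1(\GL_k)$. Since $\GL_k$ is open, points, loops and homotopies can be taken piecewise linear with vertices coming from $1+\Mat_k(C_0)$. They then lift from $C'$ to $C$.
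\end{proof}

\begin{theorem}[Bivariant density theorem]\label{T:density}
Let $\varphi\colon A\to B$ be a homomorphism with dense image, where $A,B\in\cS$. Suppose that $\rho(\varphi(F))=\rho(F)$ for all finite subsets $F$ of some dense subalgebra $A_0\subseteq A$. Then $\varphi$ is invertible in $\kk$.
\end{theorem}
\begin{proof}
Let $D$ be a coefficient algebra and put $\psi=\id\boxtimes\varphi$. Matrix algebras over $D$ are again coefficient algebras. So by Theorem~\ref{T:detect} and Lemma~\ref{L:karoubi} it suffices to show that $\rho(z)\le\rho(\psi(z))$ for every $z=\sum_id_i\otimes a_i$ in $D\odot A_0$.

Since $B\in\cS$ and $\varphi(A_0)$ is dense, there is a constant $\lambda$, depending only on $B$, with the following property. For every $\eta>0$ there is a finite rank operator $s\colon B\to A$ with values in $A_0$ such that
\[
\norm{\varphi s}\le\lambda\qquad\text{and}\qquad\sum_i\norm{d_i}\norm{\varphi(a_i')}\le\eta,\quad\text{where }a_i':=a_i-s\varphi(a_i).
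\]
Let $V\subseteq A_0$ be the finite-dimensional space spanned by the $a_i$ and the range of $s$. For $\kappa>0$ give it the norm $\nu(a)=\norm{\varphi(a)}+\kappa\norm a$. Choose a finite subset $F$ of the open unit ball of $\nu$ whose convex hull contains the ball of radius $1/2$. Then $\rho(F)=\rho(\varphi(F))<1$. So $A$ has an equivalent submultiplicative norm $N$ with $N\le2\nu$ on $V$.

We may compute $\rho(z)$ in $D\boxtimes(A,N)$. From $z=(\id\boxtimes s)(\psi(z))+\sum d_i\otimes a_i'$ and \eqref{E:functor} we get
\[
\rho(z)\le2(\lambda+\kappa\norm s)\norm{\psi(z)}+2\eta+2\kappa\sum_i\norm{d_i}\norm{a_i'} .
\]
Letting first $\kappa$ and then $\eta$ tend to $0$ gives $\rho(z)\le2\lambda\norm{\psi(z)}$. Apply this to the powers of $z$ and take roots.
\end{proof}

A homomorphism is \emph{spectral} if its unitalisation preserves spectra. Let $\mathcal T$ be the $\ell^1$-algebra of the free semigroup on generators $z_1,z_2,\dots$.

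\begin{corollary}\label{C:spectral}
Let $\varphi\colon A\to B$ be a homomorphism with dense image, where $A,B\in\cS$. Then $\varphi$ is invertible in $\kk$ in each of the following cases:
\begin{enumerate}
\item $\varphi\otimes\id\colon A\otimes\mathcal T\to B\otimes\mathcal T$ is spectral;
\item there is a constant $C$ with $\norm{ab}\le C(\norm a\norm{\varphi(b)}+\norm{\varphi(a)}\norm b)$ for all $a,b\in A$.
\end{enumerate}
\end{corollary}
\begin{proof}
We check that $\rho(F)\le\rho(\varphi(F))$ for every finite family $F=(a_1,\dots,a_m)$ in $A$. In the second case, splitting products of length $2k$ in the middle gives $\rho(F)^2\le\rho(F)\rho(\varphi(F))$.

In the first case, write $a_w$ for the product belonging to a word $w$. For $p\ge1$ put
\[
Z_k(F):=\sum_{|w|=k}\norm{a_w}^p,\qquad r_p(F):=\lim_kZ_k(F)^{1/k}=\inf_kZ_k(F)^{1/k}.
\]
Then $\rho(F)^p\le r_p(F)\le m\,\rho(F)^p$. The number $r_1(F)$ is the spectral radius of $\sum a_i\otimes z_i$. So $\varphi$ preserves $r_1$ of every finite family. Fix $p>1$ and $k$, and consider the family $G=(\norm{a_w}^{p-1}a_w)_{|w|=k}$. By submultiplicativity, the norms of the products of $l$ members of $G$ add up to at least $Z_{kl}(F)$. With H\"older's inequality we obtain
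\[
r_p(F)^k\le r_1(G)=r_1(\varphi(G))\le\sum_{|w|=k}\norm{a_w}^{p-1}\norm{\varphi(a_w)}\le Z_k(F)^{1-1/p}\,Z_k(\varphi(F))^{1/p}.
\]
Taking $k$-th roots and letting $k\to\infty$ gives $r_p(F)\le r_p(\varphi(F))$. Hence $\rho(F)\le m^{1/p}\rho(\varphi(F))$ for all $p>1$.
\end{proof}

\begin{remark}
For algebras in $\cS$, this answers Question~6.2 of \cite{Par14} for the largest class of dense spectral homomorphisms that is closed under the functors $\cdot\otimes D$: no further localisation is needed. We do not claim that every dense spectral homomorphism is invertible. But by Theorem~\ref{T:detect}, a morphism in $\cS$ that is not yet invertible cannot be inverted without losing the action of $\kk$ on one of the functors $\K_*(D\boxtimes\cdot)$.
\end{remark}

\subsection{The Gelfand transform}

The Gelfand transform is an isomorphism in $\K$-theory by the theorems of Arens, Royden, Novodvorskii and Taylor. For the bivariant statement we use two classical results. Let $A$ be a unital commutative Banach algebra with spectrum $\hat A$.
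\begin{itemize}
\item For every unital Banach algebra $D$, the map $D\otimes A\to C(\hat A,D)$ is bijective on components of the groups of invertible elements (Davie \cite{Dav71}, see also \cite{Rae77}).
\item Let $A$ be a closed central unital subalgebra of a Banach algebra $C$. An element of $C$ is invertible if, for every maximal ideal of $A$, it is invertible modulo the closed ideal of $C$ generated by it (Allan \cite{All68}).
\end{itemize}

\begin{theorem}\label{T:gelfand}
For every commutative $A\in\cS$, the Gelfand transform $A\to C_0(\hat A)$ is invertible in $\kk$. Hence $\kk(A,B)\cong\KK(C_0(\hat A),C_0(\hat B))$ for commutative $A,B\in\cS$.
\end{theorem}
\begin{proof}
We have $C_0(\hat A)\in\cS$, so Theorem~\ref{T:detect} applies. It suffices to show that $\K_1(D\boxtimes A)\to\K_1(D\boxtimes C_0(\hat A))$ is bijective for all $D$ and all commutative $A$; the case of $\K_0$ follows by passing to $\Sigma A$. By split-exactness we may assume that $A$ is unital. We may likewise assume that $D$ contains the identity operator, by letting $D^+$ act on $X\oplus\C$.

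Consider the homomorphisms
\[
D\otimes A\to D\boxtimes A\to C(\hat A,D).
\]
The first two algebras contain $A$ as a closed central subalgebra. If $\mathfrak m$ is a maximal ideal, then $A=\C\oplus\mathfrak m$, so in both cases the quotient by the closed ideal generated by $\mathfrak m$ is $D$. By Allan's theorem, invertibility in both algebras is detected in $C(\hat A,D)$. The same holds for $\Mat_k(D)$. So the first homomorphism is an isomorphism in $\K$-theory by Lemma~\ref{L:karoubi}. The composite is bijective on $\K_1$ by Davie's theorem for the algebras $\Mat_k(D)$. Hence $\K_1(D\boxtimes A)\cong\K_1(C(\hat A,D))$. This applies equally to $C(\hat A)$ in place of $A$, which proves the first claim. The second follows from Corollary~\ref{C:uct}.
\end{proof}

\subsection{Hyperbolic groups}

Let $\Gamma$ be a word hyperbolic group with word length $|\cdot|$, and put $A=C^*_r\Gamma$. We use the following results.
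\begin{enumerate}
\item[(H1)] The group $\Gamma$ is weakly amenable \cite{Oza08}, so $A\in\cS$. It has the rapid decay property \cite{Jol90,dlH88}: for large $t$, the completion $H$ of $\C\Gamma$ for a suitable multiple of the norm $\norm{(1+|\cdot|)^ta}_2$ is a Banach algebra contained in $A$.
\item[(H2)] The group $\Gamma$ has a $\gamma$-element \cite{KS03}. Let $\mathsf P\to\C$ be the Dirac morphism of \cite{MN06} and let $\mu\in\KK(\mathsf P\rtimes_r\Gamma,A)$ be its image under Kasparov's descent $j_r$. We call $\mu$ the \emph{assembly morphism}; on $\K$-theory it is the Baum--Connes map. It has a left inverse $\mu'$ with $\mu\circ\mu'=j_r(\gamma)$, and $\mathsf P\rtimes_r\Gamma$ is in the bootstrap class \cite{MN06}.
\item[(H3)] There is a length function $\ell$ on $\Gamma$ such that $\gamma=1$ in $\KKban_{\Gamma,s\ell}(\C,\C)$ for all $s>0$ (\cite{Laf02}, Chapter~2, and \cite{MY02}). Let $H_s$ be the completion of $\C\Gamma$ for the norm $\norm{e^{s\ell}a}_H$ and let $i_s\colon H_s\to A$ be the inclusion. Lafforgue's descent for the unconditional completion $H$ and its compatibility with $j_r$ (\cite{Laf02}, Sections~1.5 and~1.7) turn this equality into
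\[
i_s^*(j_r(\gamma))=[i_s]\ \in\ \KKban(H_s,A).
\]
\end{enumerate}

\begin{theorem}\label{T:hyp}
For every word hyperbolic group $\Gamma$, the assembly morphism $\mu$ is invertible in $\kk$. In particular, $\kk(C^*_r\Gamma,B)$ is given by the universal coefficient sequence of Corollary~\ref{C:uct} for every Banach algebra $B$.
\end{theorem}
\begin{proof}
Let $F\subseteq\C\Gamma$ be finite, with supports in the ball of radius $R$. A product $a$ of $k$ elements of $F$ satisfies $\norm a_H\le C(1+kR)^t\norm a_2\le C(1+kR)^t\norm a_A$. So $F$ has the same joint spectral radius in $H$ and in $A$. As $H$ is a separable Hilbert space, $H\to A$ is invertible in $\kk$ by Theorem~\ref{T:density}.

Let $D$ be a coefficient algebra. We claim that every class in $\K_*(D\boxtimes H)$ comes from $\K_*(D\boxtimes H_s)$ for some $s>0$. Let $u\in1+\Mat_k(D)\odot\C\Gamma$ be invertible over $D\boxtimes H$. Choose $v$ of the same form such that $uv-1$ and $vu-1$ have norm less than $1/2$. These two elements are supported in a finite set $E\subseteq\Gamma$. For small $s$, restriction to $E$ is a linear map $H\to H_s$ of norm at most $2$. By \eqref{E:functor}, $u$ is then invertible over $D\boxtimes H_s$. This proves the claim for $\K_1$. A class in $\K_0$ is represented by a piecewise linear loop of such elements $u$. Invertibility over $D\boxtimes H_s$ is an open condition and persists when $s$ decreases, so by compactness one $s$ serves for the whole loop.

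Thus $\K_*(D\boxtimes A)$ is the union of the images of the maps $(i_s)_*$. By (H3) and (P4) we have $j_r(\gamma)\circ[i_s]=[i_s]$ in $\kk$. So $j_r(\gamma)$ acts as the identity on $\K_*(D\boxtimes A)$ for every $D$. By Theorem~\ref{T:detect} it is invertible in $\kk$, and being idempotent it equals $1$. Hence $\mu'$ is inverse to $\mu$.
\end{proof}

\begin{corollary}
The functor $\KK\to\kk$ is fully faithful on the bootstrap class, but it is not faithful on the C$^*$-algebras in $\cS$.
\end{corollary}
\begin{proof}
The first statement is contained in Corollary~\ref{C:uct}. Let $\Gamma$ be a cocompact lattice in $\mathrm{Sp}(n,1)$, $n\ge2$. It is hyperbolic, and $C^*_r\Gamma$ is not $\KK$-equivalent to a nuclear C$^*$-algebra \cite{Ska88}. So $j_r(\gamma)\ne1$ in $\KK$ by (H2), whereas $j_r(\gamma)=1$ in $\kk$.
\end{proof}

\begin{thebibliography}{CMR07}

\bibitem[All68]{All68} Graham R. Allan. Ideals of vector-valued functions. {\em Proc. London Math. Soc. (3)}, 18:193--216, 1968.

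\bibitem[BD24]{BD24} Ulrich Bunke and Benjamin Duenzinger. $E$-theory is compactly assembled. Preprint, 2024.

\bibitem[Bla85]{Bla85} Bruce Blackadar. Shape theory for C$^*$-algebras. {\em Math. Scand.}, 56:249--275, 1985.

\bibitem[Car26]{Car26} Jos\'e R. Carri\'on. A Milnor exact sequence for $E$-theory. arXiv:2608.06496, 2026.

\bibitem[CMR07]{CMR07} Joachim Cuntz, Ralf Meyer, and Jonathan M. Rosenberg. {\em Topological and bivariant $K$-theory}. Birkh\"auser, Basel, 2007.

\bibitem[Dav71]{Dav71} Alexander M. Davie. Homotopy in Fr\'echet algebras. {\em Proc. London Math. Soc. (3)}, 23:31--52, 1971.

\bibitem[dlH88]{dlH88} Pierre de la Harpe. Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint. {\em C. R. Acad. Sci. Paris S\'er. I}, 307:771--774, 1988.

\bibitem[DM26]{DM26} Anupam Datta and Devarshi Mukherjee. Bivariant $K$-theory for bornological algebras. arXiv:2611.28329, 2026.

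\bibitem[Efi25]{Efi25} Alexander I. Efimov. Rigidity of the category of localizing motives. arXiv:2510.17010, 2025.

\bibitem[Jol90]{Jol90} Paul Jolissaint. Rapidly decreasing functions in reduced C$^*$-algebras of groups. {\em Trans. Amer. Math. Soc.}, 317:167--196, 1990.

\bibitem[KS03]{KS03} Gennadi Kasparov and Georges Skandalis. Groups acting properly on ``bolic'' spaces and the Novikov conjecture. {\em Ann. of Math.}, 158:165--206, 2003.

\bibitem[Laf02]{Laf02} Vincent Lafforgue. $K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum-Connes. {\em Invent. Math.}, 149:1--95, 2002.

\bibitem[Mey07]{Mey07} Ralf Meyer. {\em Local and analytic cyclic homology}. European Mathematical Society, Z\"urich, 2007.

\bibitem[MN06]{MN06} Ralf Meyer and Ryszard Nest. The Baum--Connes conjecture via localisation of categories. {\em Topology}, 45:209--259, 2006.

\bibitem[MY02]{MY02} Igor Mineyev and Guoliang Yu. The Baum--Connes conjecture for hyperbolic groups. {\em Invent. Math.}, 149:97--122, 2002.

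\bibitem[Nic08]{Nic08} Bogdan Nica. Relatively spectral morphisms and applications to $K$-theory. {\em J. Funct. Anal.}, 255:3303--3328, 2008.

\bibitem[Oza08]{Oza08} Narutaka Ozawa. Weak amenability of hyperbolic groups. {\em Groups Geom. Dyn.}, 2:271--280, 2008.

\bibitem[Par14]{Par14} Walther Paravicini. $kk$-theory for Banach algebras I: The non-equivariant case. arXiv:1406.2094, 2014.

\bibitem[Pas81]{Pas81} William L. Paschke. $K$-theory for commutants in the Calkin algebra. {\em Pacific J. Math.}, 95:427--434, 1981.

\bibitem[Pus03]{Pus03} Michael Puschnigg. Diffeotopy functors of ind-algebras and local cyclic cohomology. {\em Doc. Math.}, 8:143--245, 2003.

\bibitem[Pus11]{Pus11} Michael Puschnigg. The Chern--Connes character is not rationally injective. arXiv:1102.5262, 2011.

\bibitem[Rae77]{Rae77} Iain Raeburn. The relationship between a commutative Banach algebra and its maximal ideal space. {\em J. Funct. Anal.}, 25:366--390, 1977.

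\bibitem[RS60]{RS60} Gian-Carlo Rota and Gilbert Strang. A note on the joint spectral radius. {\em Indag. Math.}, 22:379--381, 1960.

\bibitem[RS87]{RS87} Jonathan Rosenberg and Claude Schochet. The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor. {\em Duke Math. J.}, 55:431--474, 1987.

\bibitem[RSW25]{RSW25} Maxime Ramzi, Vladimir Sosnilo, and Christoph Winges. Every motive is the motive of a stable $\infty$-category. Preprint, 2025.

\bibitem[Ska88]{Ska88} Georges Skandalis. Une notion de nucl\'earit\'e en $K$-th\'eorie (d'apr\`es J. Cuntz). {\em $K$-Theory}, 1:549--573, 1988.

\bibitem[WY26]{WY26} Rufus Willett and Guoliang Yu. Controlled $KK$-theory and a Milnor exact sequence. {\em Doc. Math.}, 2026.

\end{thebibliography}
\end{document}
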